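\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SG}{\mathcal{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfla}{{\boldsymbol{\lambda}}}
\newcommand{\uvsln}{U_v(\mathfrak{sl}_n)}

\title{A short proof of the mirabolic quantum Schur-Weyl decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
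We give a short proof of the theorem of Goyal and Rosso that decomposes the mirabolic tensor space as a bimodule over the mirabolic quantum group $MU(n)$ and the mirabolic Hecke algebra $MH_d$. The mirabolic tensor space is the ordinary quantum tensor space with scalars extended from the Hecke algebra to $MH_d$. This reduces the theorem to Jimbo's duality and the action of one idempotent, which we compute by averaging over subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Schur-Weyl duality pairs the irreducible representations of $\GL(V)$ that occur in $V^{\otimes d}$ with irreducible representations of the symmetric group $\SG_d$. In Jimbo's quantization \cite{J86}, the two groups are replaced by a quantized enveloping algebra and the Iwahori-Hecke algebra $H_d$. Building on \cite{BLM}, Grojnowski and Lusztig \cite{GL} realized both actions by convolution on a space $V_{n,d}$ of functions of an $n$-step flag and a complete flag in $\FF_q^d$.

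In the mirabolic setting, the functions also depend on a vector in $\FF_q^d$. The Hecke algebra then grows to the mirabolic Hecke algebra $MH_d$, which goes back to Solomon \cite{So} and whose simple modules $M^{\bfla}$ were described by Siegel \cite{Si} and Rosso \cite{R14}. The quantum group $\uvsln$ grows to the mirabolic quantum group $MU(n)$ of \cite{R15,FZM}, whose simple modules $L_{\bfla}$ were found by Goyal and Rosso \cite{GR1}. Both algebras act on the mirabolic tensor space $MV_{n,d}$. (The dualities for $MH_d$ in \cite{Wan,JL,FLMZ} concern other bimodules.)

Rosso conjectured the bimodule decomposition of $MV_{2,d}$ in \cite[Conjecture 6.8]{R15}. Goyal and Rosso proved it, for all $n$, in \cite[Theorem 3.1]{GR2}: the module $L_{\bfla}$ is paired with $M^{\bfla}$. They first find the left module structure by a character computation. They then construct bases for the joint kernels of the Jucys-Murphy elements, and match the two families of modules by a double induction with several dimension counts.

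Here we prove the same theorem by computing the $MU(n)$-module $MV_{n,d}\otimes_{MH_d}M^{\bfla}$ directly. Over $H_d$, the module $M^{(\lambda,1^s)}$ is induced from a Specht module and a sign representation. Jimbo's duality turns it into $L_\lambda\otimes\Lambda^sV$, which is the underlying $\uvsln$-module of $L_{(\lambda,1^s)}$. It remains to identify the action of the one extra generator $\ell$ of $MU(n)$. This follows from the fact that averaging over two subspaces of $\FF_q^d$ in turn is the same as averaging over their sum.

The representation theory that we take as known is Jimbo's duality and the description of the simple $MH_d$-modules. We do not use any result of \cite{GR2}, the multiplication formulae for decorated matrices, the double centralizer property, or the classification of $MU(n)$-modules.

Several ingredients are borrowed. Lemma~\ref{lem:extend} is a mirabolic form of the Dipper-James description of tensor space by permutation modules \cite{DJ}, and it is classical that the Schur-Weyl functor takes parabolic induction to tensor products. Chains of idempotents like our $p_a$ appear for the $q$-rook monoid in \cite{Ha}, and for $MH_d$ in \cite{Wan}, where the chain starts from $1-p_1$ instead of $p_1$. The averaging property of $\ell$ is also used in \cite[\S3.3]{GR2}, to bound the co-depth of certain vectors.

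The paper is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:back} introduces the two algebras, their modules and the convolution product.
\item Section~\ref{sec:MSWD} states the decomposition (Theorem~\ref{thm:main}) and checks two standard facts about the ordinary tensor space in our normalization.
\item Section~\ref{sec:proof} contains the proof.
\end{itemize}

\section{Background on the two mirabolic algebras}\label{sec:back}

Throughout, $n$ and $d$ are positive integers and $K=\CC(v)$. Tensor products without a subscript are over $K$.

\subsection{Mirabolic quantum group}

Let $e_i,f_i,k_i^{\pm1}$, $1\leq i\leq n-1$, be the usual generators of $\uvsln$. We use the coproduct
\begin{equation}\label{eq:coprod}
e_i\mapsto 1\otimes e_i+e_i\otimes k_i,\qquad f_i\mapsto f_i\otimes 1+k_i^{-1}\otimes f_i,\qquad k_i\mapsto k_i\otimes k_i.
\end{equation}
The \emph{mirabolic quantum group} $MU(n)$ is obtained from $\uvsln$ by adjoining an idempotent $\ell$ that commutes with all $k_i$, commutes with $e_i,f_i$ for $i\geq2$, and satisfies
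\begin{align*}
\ell e_1\ell&=\ell e_1, & (v+v^{-1})e_1\ell e_1&=v^{-1}e_1^2\ell+v\ell e_1^2,\\
\ell f_1\ell&=f_1\ell, & (v+v^{-1})f_1\ell f_1&=v^{-1}\ell f_1^2+vf_1^2\ell.
\end{align*}

\begin{definition}[{\cite[\S2]{GR1}}]\label{def:L}
For $s\geq 0$, the $MU(n)$-module $W_s$ has a basis $\{u_I\}$ indexed by the $s$-element subsets $I\subseteq\{1,\dots,n\}$, with the following action.
\begin{itemize}
\item $e_i$ replaces $i+1\in I$ by $i$, and $f_i$ replaces $i\in I$ by $i+1$. The result is zero if the element to be removed is absent or the element to be inserted is present.
\item $k_iu_I=v^{|I\cap\{i\}|-|I\cap\{i+1\}|}u_I$.
\item $\ell u_I=u_I$ if $1\notin I$, and $\ell u_I=0$ if $1\in I$.
\end{itemize}
For a partition $\lambda$ with at most $n$ parts, let $L_\lambda$ be the simple $\uvsln$-module of type $\mathbf 1$ with highest weight $\lambda$. If $\lambda$ has more parts, let $L_\lambda=0$. The $MU(n)$-module $L_{(\lambda,1^s)}$ is $L_\lambda\otimes W_s$, where $\uvsln$ acts through \eqref{eq:coprod} and $\ell$ acts as $1\otimes\ell$.
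\end{definition}

Thus $L_{(\lambda,1^s)}\neq0$ exactly when $s\leq n$ and $\lambda$ has at most $n$ parts.

\subsection{Mirabolic Hecke algebra}

The Hecke algebra $H_d$ has generators $\tau_1,\dots,\tau_{d-1}$, subject to the braid relations and $(\tau_j-v^2)(\tau_j+1)=0$. It has the standard basis $\{\tau_w\}_{w\in\SG_d}$, and we write $s_j=(j,j+1)\in\SG_d$. Its simple modules $M^\lambda$, $\lambda\vdash d$, are labelled so that each $\tau_j$ acts by $v^2$ on $M^{(d)}$ and by $-1$ on $\sgn=M^{(1^d)}$. We set $H_0=K$.

The \emph{mirabolic Hecke algebra} $MH_d\supseteq H_d$ has one more generator, an idempotent $e$ that commutes with $\tau_j$ for $j\geq2$ and satisfies
\[
e\tau_1e\tau_1=\tau_1e\tau_1e=\tau_1e\tau_1-e\tau_1e+\tau_1e+e\tau_1+e-\tau_1-1.
\]

\begin{theorem}[{\cite{Si}; \cite[Propositions 3.8, 4.11, 4.15, Theorem 4.12]{R14}}]\label{thm:siegel}
The algebra $MH_d$ is split semisimple. Its simple left modules $M^{\bfla}$ are indexed by the bipartitions $\bfla=(\lambda,1^s)$ with $|\lambda|+s=d$. Let $k=d-s$, and let $Y$ be the module $M^\lambda\boxtimes\sgn$ over the parabolic subalgebra $H_k\otimes H_s\subseteq H_d$. Then, as an $H_d$-module,
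\begin{equation}\label{eq:induced}
M^{\bfla}=H_d\otimes_{H_k\otimes H_s}Y.
\end{equation}
If $y\in Y$ and $w$ is the shortest element of its coset $w(\SG_k\times\SG_s)$, then
\begin{equation}\label{eq:eaction}
e\cdot(\tau_w\otimes y)=\begin{cases}\tau_w\otimes y&\text{if }w^{-1}(1)\leq k,\\ 0&\text{if }w^{-1}(1)>k.\end{cases}
\end{equation}
\end{theorem}

We identify $Y$ with the subspace $1\otimes Y$ of $M^{\bfla}$.

\begin{remark}\label{rem:right}
Left modules are turned into right modules by the anti-automorphism of $MH_d$ that fixes the generators. The center of $MH_d$ consists of the symmetric polynomials in the commuting elements $v^{2-2j}\tau_{j-1}\cdots\tau_1e\tau_1\cdots\tau_{j-1}$ \cite[Theorem 6.4]{R14}, so it is fixed pointwise. Hence the right module $M^{\bfla}$ is the dual of the left module $M^{\bfla}$, and Wedderburn's theorem gives an isomorphism of bimodules
\begin{equation}\label{eq:wedd}
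MH_d\simeq\bigoplus_{\bfla}M^{\bfla}\otimes M^{\bfla}.
\end{equation}
\end{remark}

\subsection{Convolution}\label{sec:conv}

Let $G=\GL_d(\FF_q)$. Write $\ff(n,d)$ for the set of flags $0=F_0\subseteq F_1\subseteq\dots\subseteq F_n=\FF_q^d$, and $\ff(d)$ for the set of complete flags. The \emph{type} of $F\in\ff(n,d)$ is the sequence $\mu$ with $\mu_i=\dim F_i/F_{i-1}$. We consider $G$-invariant complex functions of a triple $(F,F',z)$, where each of $F,F'$ ranges over $\ff(n,d)$ or over $\ff(d)$, and $z\in\FF_q^d$. When the middle sets of flags agree, two such functions have the product
\[
(\alpha\beta)(F,F',z)=\sum_{F'',\,z'}\alpha(F,F'',z')\,\beta(F'',F',z-z').
\]

Both sets of flags are unions of $G$-orbits in $\ff(\max(n,d),d)$. So, by \cite[\S2]{R15}, the orbits on triples are indexed independently of $q$, and the structure constants for their characteristic functions are polynomials in $q$. Replacing $q$ by $v^2$ gives $K$-vector spaces with associative products. We describe elements of these spaces by their specializations at $v=\sqrt q$. An identity holds over $K$ if it holds for infinitely many $q$.

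Two complete flags give the algebra $MH_d$ \cite{R14}. Here $\tau_j$ is the characteristic function of the triples $(F,F',0)$ in which $F$ and $F'$ differ exactly in the $j$th step, and $H_d$ consists of the functions supported on $z=0$.

Taking $F\in\ff(n,d)$ and $F'\in\ff(d)$ gives the \emph{mirabolic tensor space} $MV_{n,d}$, a right $MH_d$-module. The generators of $MU(n)$ act on it by left multiplication by the following functions of two $n$-step flags and a vector \cite{FZM}. The functions $k_i,e_i,f_i$ vanish unless $z=0$ and $F_j=F'_j$ for all $j\neq i$. On such triples, with $\mu$ the type of $F$, their only nonzero values are
\begin{align*}
k_i(F,F',0)&=v^{\mu_i-\mu_{i+1}}&&\text{if }F_i=F'_i,\\
e_i(F,F',0)&=v^{1-\mu_i}&&\text{if }F'_i\text{ is a hyperplane in }F_i,\\
f_i(F,F',0)&=v^{1-\mu_{i+1}}&&\text{if }F_i\text{ is a hyperplane in }F'_i.
\end{align*}
For a subspace $A\subseteq\FF_q^d$, let $\delta_A$ be the function equal to $|A|^{-1}$ on $A$ and to $0$ elsewhere. The two idempotents $\ell$ and $e$ are given by the same formula, on $n$-step flags and on complete flags respectively:
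\begin{equation}\label{eq:ell}
(F,F',z)\longmapsto\begin{cases}\delta_{F_1}(z)&\text{if }F=F',\\0&\text{otherwise.}\end{cases}
\end{equation}

The functions supported on $z=0$ form a $(\uvsln,H_d)$-sub-bimodule $V_{n,d}\subseteq MV_{n,d}$.

\section{Mirabolic quantum Schur-Weyl duality}\label{sec:MSWD}

\subsection{Main theorem}

Let $M\Lambda_{n,d}$ be the set of bipartitions $(\lambda,1^s)$ such that $|\lambda|+s=d$, $s\leq n$, and $\lambda$ has at most $n$ parts.

\begin{theorem}[Goyal-Rosso]\label{thm:main}
For all $n,d\geq1$, there is an isomorphism of $(MU(n),MH_d)$-bimodules
\[
MV_{n,d}\simeq\bigoplus_{\bfla\in M\Lambda_{n,d}}L_{\bfla}\otimes M^{\bfla}.
\]
\end{theorem}

\begin{remark}
The modules $L_{\bfla}$, $\bfla\in M\Lambda_{n,d}$, are simple and pairwise non-isomorphic by \cite[Theorems 5.1, 5.3]{GR1}. The summands are therefore the isotypic components for each of the two actions. This fact plays no role in the proof.
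\end{remark}

\subsection{The ordinary quantum tensor space}

Let $V=W_1$, with basis $u_1,\dots,u_n$. For a word $\bfr=(r_1,\dots,r_d)\in\{1,\dots,n\}^d$, put $u_\bfr=u_{r_1}\otimes\dots\otimes u_{r_d}$. The algebra $\uvsln$ acts on $V^{\otimes d}$ through \eqref{eq:coprod}, and $H_d$ acts on the right by
\begin{equation}\label{eq:hecke}
u_\bfr\tau_j=\begin{cases}
v\,u_{s_j\bfr}&\text{if }r_j<r_{j+1},\\
v^2u_\bfr&\text{if }r_j=r_{j+1},\\
v\,u_{s_j\bfr}+(v^2-1)u_\bfr&\text{if }r_j>r_{j+1}.
\end{cases}
\end{equation}
We use Jimbo's duality in the following form.

\begin{theorem}[\cite{J86}]\label{thm:jimbo}
For every partition $\lambda\vdash k$, we have $V^{\otimes k}\otimes_{H_k}M^\lambda\simeq L_\lambda$ as $\uvsln$-modules.
\end{theorem}

The next two lemmas are well known. We verify them because our argument depends on the particular bases and coproduct.

The $G$-orbits $\OO_\bfr$ on $\ff(n,d)\times\ff(d)$ are indexed by words: $(F,F')\in\OO_\bfr$ if there is a basis $b_1,\dots,b_d$ of $\FF_q^d$ such that
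\begin{equation}\label{eq:adapted}
F_i=\langle b_j: r_j\leq i\rangle,\qquad F'_a=\langle b_1,\dots,b_a\rangle\qquad\text{for all }i\text{ and }a.
\end{equation}
The characteristic functions $m_\bfr$ of the sets $\OO_\bfr\times\{0\}$ form a basis of $V_{n,d}$. Let $c(\bfr)$ be the number of pairs $j<j'$ with $r_j<r_{j'}$.

\begin{lemma}[cf.\ \cite{GL}]\label{lem:tensor}
The map $v^{c(\bfr)}m_\bfr\mapsto u_\bfr$ is an isomorphism of $(\uvsln,H_d)$-bimodules $V_{n,d}\to V^{\otimes d}$.
\end{lemma}

\begin{proof}
The actions of $k_i$ clearly agree. For $\tau_j$, fix $(F,F')\in\OO_\bfr$ and let $F'_j$ vary over its $q+1$ possible positions. If $r_j=r_{j+1}$, the word does not change. Otherwise one position puts these two letters in increasing order, and the other $q$ put them in decreasing order. In the three cases of \eqref{eq:hecke}, the product $m_\bfr\tau_j$ is therefore $m_{s_j\bfr}$, $qm_\bfr$ and $qm_{s_j\bfr}+(q-1)m_\bfr$. Rescaling gives \eqref{eq:hecke}.

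Now let $\bfr^-$ and $\bfr^+$ be words that agree except in position $t$, where they have the letters $i$ and $i+1$ respectively. Let $N_i^<$ and $N_i^>$ be the numbers of letters $i$ before and after position $t$, and define $N_{i+1}^<$, $N_{i+1}^>$ likewise. We use bases as in \eqref{eq:adapted}.

If $(F,F')\in\OO_{\bfr^-}$, then $F_i/F_{i-1}$ has the basis $\{b_j:r^-_j=i\}$. It has $q^{N_i^>}$ hyperplanes for which $b_t$ is the first of these vectors outside the hyperplane. Shrinking $F_i$ to any of them changes the word to $\bfr^+$, as one sees by adding multiples of $b_t$ to the later basis vectors. Since $\mu_i-1=N_i^<+N_i^>$, the coefficient of $m_{\bfr^-}$ in $e_im_{\bfr^+}$ is $v^{N_i^>-N_i^<}$.

If $(F,F')\in\OO_{\bfr^+}$, then $F_{i+1}/F_i$ has $q^{N_{i+1}^<}$ lines whose generator has $b_t$ as its last term. Enlarging $F_i$ by any of them changes the word to $\bfr^-$. So the coefficient of $m_{\bfr^+}$ in $f_im_{\bfr^-}$ is $v^{N_{i+1}^<-N_{i+1}^>}$.

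Every hyperplane and every line arises for exactly one $t$, so there are no other terms. Since $c(\bfr^-)-c(\bfr^+)=N_{i+1}^>-N_i^<$, rescaling turns the two coefficients into $v^{N_i^>-N_{i+1}^>}$ and $v^{N_{i+1}^<-N_i^<}$. These are the coefficients prescribed by \eqref{eq:coprod}.
\end{proof}

\begin{lemma}\label{lem:wedge}
There is an isomorphism of $\uvsln$-modules $W_s\to V^{\otimes s}\otimes_{H_s}\sgn$ that sends $u_I$ to the class of $u_{i_1}\otimes\dots\otimes u_{i_s}$, where $I=\{i_1<\dots<i_s\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:hecke}, the target is the quotient of $V^{\otimes s}$ by the relations $u_\bfr=0$ for $r_j=r_{j+1}$ and $u_{s_j\bfr}=-v^{-1}u_\bfr$ for $r_j<r_{j+1}$. This is the quantum exterior power: words with a repeated letter vanish, and the strictly increasing words form a basis. Applied to such a word, $e_i$ or $f_i$ gives zero unless it changes a letter to one that is not yet present. In that case the word stays increasing and has no other letter $i$ or $i+1$, so the coefficient is $1$. The weights also agree with Definition~\ref{def:L}.
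\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Extension of scalars}

\begin{lemma}\label{lem:extend}
Multiplication is an isomorphism of $(\uvsln,MH_d)$-bimodules
\[
V_{n,d}\otimes_{H_d}MH_d\longrightarrow MV_{n,d}.
\]
\end{lemma}

\begin{proof}
For each type $\mu$, let $\alpha_\mu\in V_{n,d}$ be the characteristic function of the triples $(F,F',0)$ such that $F$ has type $\mu$ and the complete flag $F'$ refines $F$. The number $n_\mu$ of complete flags refining a given flag of type $\mu$ is a nonzero polynomial in $q$. Define $\beta_\mu(F',F,z)=n_\mu^{-1}\alpha_\mu(F,F',z)$. A complete flag refines exactly one flag of each type, so $\sum_\mu\alpha_\mu\beta_\mu=1$.

We claim that $\gamma\mapsto\sum_\mu\alpha_\mu\otimes\beta_\mu\gamma$ is inverse to multiplication. Following it by multiplication returns $\gamma$. Conversely, let $x\in V_{n,d}$ and $h\in MH_d$. Then $\beta_\mu x$ is supported on $z=0$ and so lies in $H_d$. Hence
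\[
\sum_\mu\alpha_\mu\otimes\beta_\mu xh=\sum_\mu\alpha_\mu\beta_\mu x\otimes h=x\otimes h.\qedhere
\]
\end{proof}

\subsection{Averaging over subspaces}

For $0\leq a\leq d$, define $p_a\in MH_d$ by
\[
p_a(F,F',z)=\begin{cases}\delta_{F_a}(z)&\text{if }F=F',\\0&\text{otherwise.}\end{cases}
\]
Then $p_0=1$ and $p_1=e$.

\begin{lemma}\label{lem:average}
Let $\bfr$ be a word and $0\leq a\leq d$.
\begin{enumerate}
\item If $r_j\neq1$ for all $j>a$, then $\ell m_\bfr p_a=m_\bfr p_a$.
\item If $a<d$ and $r_{a+1}=1$, then $\ell m_\bfr p_a=\ell m_\bfr p_{a+1}$.
\item If $a<d$, then $e\,\tau_1\cdots\tau_a\,p_a=\tau_1\cdots\tau_a\,p_{a+1}$ in $MH_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For subspaces $A$ and $B$, the additive convolution of $\delta_A$ and $\delta_B$ is $\delta_{A+B}$. So the functions $m_\bfr p_a$ and $\ell m_\bfr p_a$ vanish unless $(F,F')\in\OO_\bfr$, and on this orbit
\[
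(m_\bfr p_a)(F,F',z)=\delta_{F'_a}(z),\qquad(\ell m_\bfr p_a)(F,F',z)=\delta_{F_1+F'_a}(z).
\]
By \eqref{eq:adapted}, we have $F_1+F'_a=F'_a$ in case (1), and $F_1+F'_a=F_1+F'_{a+1}$ in case (2). This proves both.

For (3), take $n=d$ and view $MH_d$ as the part of $MV_{d,d}$ where the first flag is complete. There $\ell$ acts as $e$, by \eqref{eq:ell}. We have $1=m_{(1,2,\dots,d)}$, and $m_\bfr\tau_j=m_{s_j\bfr}$ whenever $r_j<r_{j+1}$. Hence $\tau_1\cdots\tau_a=m_\bfr$ for $\bfr=(2,\dots,a+1,1,a+2,\dots,d)$. Parts (2) and (1) now give $em_\bfr p_a=em_\bfr p_{a+1}=m_\bfr p_{a+1}$.
\end{proof}

\begin{lemma}\label{lem:Y}
In the notation of Theorem~\ref{thm:siegel}, every $y\in Y$ satisfies $p_ky=y$. If $k<d$, it also satisfies $p_{k+1}y=0$.
\end{lemma}

\begin{proof}
We have $p_0y=y$. Suppose that $p_ay=y$ for some $a\leq k$ with $a<d$. By Lemma~\ref{lem:average}(3),
\[
p_{a+1}y=(\tau_1\cdots\tau_a)^{-1}e\,\tau_1\cdots\tau_a\,y.
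\]
If $a<k$, then $\tau_1\cdots\tau_ay$ lies in $Y$, where $e$ acts as the identity by \eqref{eq:eaction}. So $p_{a+1}y=y$. If $a=k$, then $w=s_1\cdots s_k$ is shortest in its coset and $w^{-1}(1)=k+1$. So \eqref{eq:eaction} gives $p_{k+1}y=0$.
\end{proof}

\subsection{The multiplicity spaces}

\begin{proposition}\label{prop:mult}
For every $\bfla=(\lambda,1^s)$ with $|\lambda|+s=d$, there is an isomorphism of $MU(n)$-modules
\[
MV_{n,d}\otimes_{MH_d}M^{\bfla}\simeq L_{\bfla}.
\]
\end{proposition}

\begin{proof}
Let $k=d-s$. We have isomorphisms of $\uvsln$-modules
\begin{align*}
MV_{n,d}\otimes_{MH_d}M^{\bfla}
&\simeq V_{n,d}\otimes_{H_d}M^{\bfla}&&\text{by Lemma~\ref{lem:extend}}\\
&\simeq V^{\otimes d}\otimes_{H_k\otimes H_s}Y&&\text{by Lemma~\ref{lem:tensor} and \eqref{eq:induced}}\\
&\simeq\big(V^{\otimes k}\otimes_{H_k}M^\lambda\big)\otimes\big(V^{\otimes s}\otimes_{H_s}\sgn\big)\\
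&\simeq L_\lambda\otimes W_s&&\text{by Theorem~\ref{thm:jimbo} and Lemma~\ref{lem:wedge}.}
\end{align*}
We must show that $\ell$ corresponds to $1\otimes\ell$. Under these isomorphisms, the subspace $L_\lambda\otimes u_I$ is spanned by the images of the vectors $m_\bfr\otimes y$, where $y\in Y$ and the last $s$ letters of $\bfr$ are the elements of $I$ in increasing order. We apply Lemmas~\ref{lem:average} and~\ref{lem:Y} to such a vector.

If $1\notin I$, then $r_j\neq1$ for all $j>k$, and
\[
\ell m_\bfr\otimes y=\ell m_\bfr p_k\otimes y=m_\bfr p_k\otimes y=m_\bfr\otimes y.
\]
If $1\in I$, then $r_{k+1}=1$, and
\[
\ell m_\bfr\otimes y=\ell m_\bfr p_k\otimes y=\ell m_\bfr p_{k+1}\otimes y=0.
\]
This is the action of $1\otimes\ell$ in Definition~\ref{def:L}. As $\uvsln$ and $\ell$ generate $MU(n)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:wedd} and Proposition~\ref{prop:mult}, we have isomorphisms of $(MU(n),MH_d)$-bimodules
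\[
MV_{n,d}\simeq\bigoplus_{\bfla}\big(MV_{n,d}\otimes_{MH_d}M^{\bfla}\big)\otimes M^{\bfla}\simeq\bigoplus_{\bfla}L_{\bfla}\otimes M^{\bfla},
\]
where $\bfla$ runs over all bipartitions $(\lambda,1^s)$ of $d$. The nonzero terms are those with $\bfla\in M\Lambda_{n,d}$.
\end{proof}

\end{document}
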